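\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of the existence criterion for strictly stationary
multivariate ARMA processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brockwell, Lindner and Vollenbr\"oker determined exactly when a multivariate
ARMA equation with i.i.d.\ noise has a strictly stationary solution. We give a
short, self-contained proof of their criterion, including the formula for the
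solution and the condition for uniqueness. One sequence of scalar filters and one
estimate for characteristic functions yield both the absence of poles on the unit
circle and the logarithmic moment conditions. The argument needs no Jordan form
and no comparison with Gaussian or weakly stationary processes. Their second
criterion, which describes ARMA$(1,q)$ equations through Jordan blocks, follows
as a consequence.
\end{abstract}

\section{Introduction}

Fix $m,d,p\in\bN$ and $q\in\bN_0$, matrices
$\Psi_1,\ldots,\Psi_p\in\bC^{m\times m}$ and
$\Theta_0,\ldots,\Theta_q\in\bC^{m\times d}$, and an independent and identically
distributed (i.i.d.) sequence $(Z_t)_{t\in\bZ}$ of random vectors in $\bC^d$.
We study the ARMA$(p,q)$ equation
\begin{equation}\label{arma}
Y_t-\sum_{k=1}^p\Psi_kY_{t-k}=\sum_{k=0}^q\Theta_kZ_{t-k},\qquad t\in\bZ .
\end{equation}
A \emph{solution} is a $\bC^m$-valued process that lives on the probability space
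of the noise and satisfies \eqref{arma} almost surely. It may depend on the noise
in any way. In terms of the backward shift $B$ and the \emph{characteristic
polynomials}
\[
P(z):=\Id_m-\sum_{k=1}^p\Psi_kz^k,\qquad Q(z):=\sum_{k=0}^q\Theta_kz^k ,
\]
the equation reads $P(B)Y_t=Q(B)Z_t$.

A strictly stationary solution has long been known to exist when
$\bE\log^+\|Z_0\|<\infty$ and $\det P$ has no zero on the unit circle. Bougerol
and Picard~\cite{BP} settled the existence of non-anticipative solutions when the
noise has a finite log moment and $P$ and $Q$ are left-coprime. Criteria free of
all side conditions were found by Brockwell and Lindner~\cite{BL} for $m=d=1$, and
by Brockwell, Lindner and Vollenbr\"oker~\cite{BLV} in general.
Spangenberg~\cite{Sp} carried part of the argument of \cite{BLV} over to Banach
spaces; his log moment criteria exclude spectrum on the unit circle.
Raja~\cite{Ra} studied first order recursions at the level of distributions, with
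noise independent of the past of the solution. Beare, Franchi and
Howlett~\cite{BFH} described all pathwise solutions for innovations of
subexponential growth. We know of no proof of the full criterion other than the
original one.

That proof has three stages. It begins with $p=1$ and treats each Jordan block of
$\Psi_1$ according to its eigenvalue. Eigenvalues of modulus one require an
induction over the rows of the block, binomial identities and a zero-one law.
Next, weakly stationary solutions are characterized by spectral theory. Finally,
the general equation is embedded in one with $p=1$, the noise is exchanged for
Gaussian noise so that the second stage applies, and the Laurent coefficients of
the transfer function are matched with the Jordan data.

Both the main difficulty and the way around it can be seen in the scalar equation
$(1-B)^2Y_t=Z_t$. Iterating it gives
\[
Y_0-(n+1)Y_{-n}+nY_{-n-1}=\sum_{j=0}^{n-1}(j+1)Z_{-j},
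\]
and the growing coefficients on the left make stationarity hard to exploit.
Applying $(1-B^n)^2$ instead gives
\[
Y_0-2Y_{-n}+Y_{-2n}=\sum_{j=0}^{2n-2}\min\{j+1,\,2n-1-j\}\,Z_{-j}.
\]
Now the left side is bounded in probability as $n\to\infty$, while the right side
is a sum of independent terms whose weights converge to the Taylor coefficients
of $(1-z)^{-2}$. We build such a filter for all zeros of $\det P$ at once,
whatever their location and multiplicity, and work directly with general $p$.

Raising the autoregressive roots to the $n$th power is an old device from the
theory of sampled and aggregated time series; see Amemiya and Wu~\cite{AW} and
Brewer~\cite{Br}. Our contribution is to use it for the existence problem, in a
normalization that converges just inside the unit circle. The averaging of
characteristic functions is the classical one from the theory of random series.
Symmetrization, the Borel--Cantelli argument for log moments, the telescoping
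argument at the root $1$ and the random phase that destroys uniqueness all appear
in \cite{BLV}, which builds on \cite{BL}. No result of these papers is assumed.

Section~\ref{S2} states the two criteria of \cite{BLV}. The general one,
Theorem~\ref{thm-pq}, is proved in Section~\ref{S3}. The one for $p=1$,
Theorem~\ref{thm-1q}, is deduced from it in Section~\ref{S4}. In Section~\ref{S5}
we show that the same filters also give the criterion for weakly stationary
solutions.

We use the maximum norm on vectors and the induced norm on matrices. The column
obtained by stacking $x$ above $y$ is written $(x;y)$, and $\ran A$ is the range
of $A$. A family $(X_\iota)$ of random vectors is \emph{tight} if
$\sup_\iota\bP(\|X_\iota\|>a)\to0$ as $a\to\infty$. Strictly stationary processes
are tight. Linear combinations of boundedly many members of tight families, with
bounded coefficients, again form a tight family, whatever their dependence. We
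also use the elementary fact that, for a random variable $\xi\ge0$ and any $a>0$
and $\gamma>1$,
\begin{equation}\label{log1}
\bE\log^+\xi<\infty\quad\Longleftrightarrow\quad
\sum_{n\ge0}\bP(\xi>a\gamma^n)<\infty .
\end{equation}
If $0<\rho<1$ and each $\xi_n$ is distributed as $\xi$, then \eqref{log1} with
$\gamma=\rho^{-1/2}$ and the Borel--Cantelli lemma give
\begin{equation}\label{log2}
\bE\log^+\xi<\infty\quad\Longrightarrow\quad
\sum_{n\ge0}\rho^n\xi_n<\infty\quad\text{a.s.}
\end{equation}

\section{Main results}\label{S2}

The two theorems below are Theorems 2.1 and 2.2 of the arXiv version of
\cite{BLV}. We call the probability space \emph{rich} if it carries a random
variable that is uniform on $[0,1)$ and independent of the noise.

For the first theorem let $p=1$, and choose $S$ with
$S^{-1}\Psi_1S=\diag(\Phi_1,\ldots,\Phi_H)$. Here $\Phi_h$ is a Jordan block of
size $m_h$, with $\lambda_h$ on the diagonal and ones directly below it. Let
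$I_h\in\bC^{m_h\times m}$ select the coordinates of the $h$th block, and put
\[
\Theta_{h,k}:=I_hS^{-1}\Theta_k,\qquad
C_h:=\sum_{k=0}^q\Phi_h^{q-k}\Theta_{h,k},\qquad
F_h(z):=\sum_{j=0}^{q-1}z^j\sum_{k=0}^j\Phi_h^{j-k}\Theta_{h,k}.
\]

\begin{theorem}\label{thm-1q}{\rm[Strict ARMA$(1,q)$ processes]}\\
For $p=1$, equation \eqref{arma} has a strictly stationary solution if and only
if the following hold for every $h$:
\begin{enumerate}
\item[(i)] If $|\lambda_h|\notin\{0,1\}$, then $\bE\log^+\|C_hZ_0\|<\infty$.
\item[(ii)] If $|\lambda_h|=1$ and $\lambda_h\neq1$, then $C_hZ_0$ is a.s.\ equal
to a constant $\alpha_h$.
\item[(iii)] If $\lambda_h=1$, then $C_hZ_0$ is a.s.\ equal to a constant
$\alpha_h$ whose first coordinate is zero.
\end{enumerate}
In that case $(\Id_{m_h}-\Phi_h)f_h=\alpha_h$ has a solution $f_h$ whenever
$|\lambda_h|=1$, and $Y_t=S(X_t^{(1)};\ldots;X_t^{(H)})$ is a strictly stationary
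solution of \eqref{arma}, where
\begin{equation}\label{sol-1q}
X_t^{(h)}:=F_h(B)Z_t+
\begin{cases}
\sum_{j\ge0}\Phi_h^{j}C_hZ_{t-q-j},&|\lambda_h|<1,\\[2pt]
-\sum_{j\ge1}\Phi_h^{-j}C_hZ_{t-q+j},&|\lambda_h|>1,\\[2pt]
f_h,&|\lambda_h|=1,
\end{cases}
\end{equation}
and the series converge absolutely a.s. On a rich probability space, this is the
only strictly stationary solution if and only if no $\lambda_h$ has modulus one.
\end{theorem}

Collecting terms turns \eqref{sol-1q} into the formula printed in \cite{BLV}. For
$|\lambda_h|<1$ the coefficient of $Z_{t-j}$, $j\ge0$, is
$\sum_{k=0}^{j\wedge q}\Phi_h^{j-k}\Theta_{h,k}$, which vanishes when
$\lambda_h=0$ and $j\ge m+q$. For $|\lambda_h|>1$ the coefficient of $Z_{t-j}$,
$j\le q-1$, is $-\sum_{k=(j+1)\vee0}^{q}\Phi_h^{j-k}\Theta_{h,k}$.

Now let $p$ be arbitrary. Let $K$ be the subspace of those $a\in\bC^d$ for which
$a^*Z_0$ is a.s.\ constant, and put $s:=d-\dim K$. Choose a unitary matrix $U$
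with $UK=\{0_s\}\times\bC^{d-s}$, and define
\begin{equation}\label{def-M}
\Lambda:=\diag(\Id_s,0)\in\bC^{d\times d},\qquad
M(z):=P^{-1}(z)Q(z)U^*\Lambda .
\end{equation}
Since $\det P(0)=1$, this is a well defined rational function.

\begin{theorem}\label{thm-pq}{\rm[Strict ARMA$(p,q)$ processes]}\\
We have $UZ_t=(w_t;u)$ a.s., where $u\in\bC^{d-s}$ is constant, $(w_t)$ is
i.i.d.\ in $\bC^s$, and $b^*w_0$ is a.s.\ constant only for $b=0$. Equation
\eqref{arma} has a strictly stationary solution if and only if the following
hold:
\begin{enumerate}
\item[(i)] Every singularity of $M$ on the unit circle is removable.
\item[(ii)] The coefficients of the Laurent expansion
$M(z)=\sum_{j\in\bZ}M_jz^j$ near the unit circle satisfy
$\bE\log^+\|M_jUZ_0\|<\infty$ for
\[
j\in\{-p,\ldots,-1\}\cup\{mp+q-p+1,\ldots,mp+q\}.
\]
\item[(iii)] There are $v\in\bC^s$ and $g\in\bC^m$ with
\begin{equation}\label{eq-g}
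P(1)g=Q(1)U^*(v;u).
\end{equation}
\end{enumerate}
Given (i), conditions (ii) and (iii) are equivalent, respectively, to:
\begin{enumerate}
\item[(ii')] For each $t$, the series $\sum_{j\in\bZ}M_jUZ_{t-j}$ converges
absolutely a.s.
\item[(iii')] For each $v\in\bC^s$, equation \eqref{eq-g} has a solution $g$.
\end{enumerate}
If (i)--(iii) hold, then
\begin{equation}\label{sol-pq}
Y_t=g+\sum_{j\in\bZ}M_j\bigl(UZ_{t-j}-(v;u)\bigr),\qquad t\in\bZ,
\end{equation}
converges absolutely a.s.\ and is a strictly stationary solution. On a rich
probability space, it is the only one if and only if $\det P$ has no zero on the
unit circle.
\end{theorem}

We shall prove slightly more: conditions (i)--(iii) hold as soon as there is a
\emph{tight} solution.

\section{Proof of Theorem~\ref{thm-pq}}\label{S3}

Put $W_t:=UZ_t$. From $a^*W_0=(U^*a)^*Z_0$ we see that
\begin{equation}\label{nondeg}
a^*W_0\text{ is a.s.\ constant}\quad\Longleftrightarrow\quad
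a\in\{0_s\}\times\bC^{d-s},
\end{equation}
which gives the first assertion of the theorem. With
$\widetilde Q:=QU^*\Lambda=PM$ and $c:=Q(1)U^*(0_s;u)$, equation \eqref{arma}
becomes
\begin{equation}\label{reduced}
P(B)Y_t=\widetilde Q(B)W_t+c .
\end{equation}
If (i) holds, then $M(1)$ is defined and
\begin{equation}\label{const}
Q(1)U^*(v;u)=P(1)M(1)(v;u)+c\qquad\text{for all }v\in\bC^s .
\end{equation}
So, given (i), both (iii) and (iii') say that $c\in\ran P(1)$. The moment
conditions are handled by the following lemma.

\begin{lemma}\label{lem}
Given (i), each of (ii) and (ii') is equivalent to
\begin{equation}\label{tails}
\sum_{j\in\bZ}\bP(\|M_jW_0\|>2)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\underline M_j:=(M_j;\ldots;M_{j-p+1})$, and let $\underline\Phi$ be the
companion map
\[
(x_1;\ldots;x_p)\mapsto\Bigl(\sum_{k=1}^p\Psi_kx_k;\,x_1;\ldots;x_{p-1}\Bigr)
\]
on $\bC^{mp}$. Comparing coefficients in $PM=\widetilde Q$ gives
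$\underline M_j=\underline\Phi\,\underline M_{j-1}$ for $j\notin\{0,\ldots,q\}$.
The ranges of the powers of $\underline\Phi$ stop decreasing after at most $mp$
steps, so $\underline\Phi$ restricts to a bijection $\Gamma$ of
$V:=\ran\underline\Phi^{mp}$. If $j\ge mp+q$ or $j\le-1$, then
$\underline M_j=\underline\Phi^{mp}\underline M_{j-mp}$ maps into $V$. Hence the
two tails
\[
T_n^+:=\underline M_{mp+q+n},\qquad T_n^-:=\underline M_{-1-n},\qquad n\ge0,
\]
satisfy $T_n^\pm=\Gamma^{\pm n}T_0^\pm$. Choose matrices $G^\pm$ with
$T_0^\pm G^\pm T_0^\pm=T_0^\pm$; then also $T_n^\pm=T_n^\pm G^\pm T_0^\pm$. By
(i), $\|T_n^\pm\|$ decays geometrically. These two expressions for $T_n^\pm$
therefore provide $\gamma>1$, $\kappa>0$ and $\rho\in(0,1)$ such that
\begin{equation}\label{twosided}
\gamma^{-n}\|T_0^\pm x\|\le\|T_n^\pm x\|\le\kappa\rho^n\|T_0^\pm x\|,
\qquad x\in\bC^d,\ n\ge0 .
\end{equation}

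Condition (ii) says precisely that $\bE\log^+\|T_0^\pm W_0\|<\infty$ for both
signs. By the upper bound in \eqref{twosided} and \eqref{log2}, it implies (ii').
The terms in (ii') are independent, so (ii') implies \eqref{tails} by the second
Borel--Cantelli lemma. Finally, the lower bound in \eqref{twosided} gives
\[
\sum_{n\ge0}\bP(\|T_0^\pm W_0\|>2\gamma^n)
\le\sum_{n\ge0}\bP(\|T_n^\pm W_0\|>2)
\le p\sum_{j\in\bZ}\bP(\|M_jW_0\|>2),
\]
so \eqref{tails} implies (ii) by \eqref{log1}.
\end{proof}

Under (i) and (ii') the process $Y_t^\circ:=\sum_{j\in\bZ}M_jW_{t-j}$ is strictly
stationary, and $PM=\widetilde Q$ shows that
\begin{equation}\label{Ycirc}
P(B)Y_t^\circ=\widetilde Q(B)W_t .
\end{equation}

\subsection{The necessity of the conditions}\label{S-nec}

Let $Y$ be a tight solution.

\medskip\noindent\emph{Step 1: the filters.}
Write $\det P(z)=\prod_{k=1}^\ell(1-\mu_kz)$ with $\ell\ge0$ and all
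$\mu_k\neq0$. For $n\in\bN$ define
\begin{equation}\label{filter}
b_n(z):=\prod_{|\mu_k|\le1}\bigl(1-(\mu_kz)^{n}\bigr)
\prod_{|\mu_k|>1}\bigl(1-(\mu_kz)^{-n}\bigr).
\end{equation}
Fix $r\in(0,1)$ such that $\det P$ has no zero in $r\le|z|<1$. The filters have
three properties.
\begin{enumerate}
\item[(a)] $b_n$ is a sum of $2^\ell$ monomials with coefficients of modulus at
most one.
\item[(b)] $A_n:=b_nP^{-1}$ is a matrix Laurent polynomial. Indeed,
$P^{-1}=(\det P)^{-1}\operatorname{Adj}P$, and $1-\mu_kz$ divides the $k$th
factor of $b_n$.
\item[(c)] $b_n\to1$ uniformly on $|z|=r$. Indeed, $|\mu_k|r<1$ in the first
product, and $|\mu_k|r>1$ in the second by the choice of $r$.
\end{enumerate}
By (b), $b_nM=A_n\widetilde Q$ is a Laurent polynomial, say
$\sum_jM_j^{(n)}z^j$. Applying $A_n(B)$ to \eqref{reduced} gives
\begin{equation}\label{key}
b_n(B)Y_0=\sum_jM_j^{(n)}W_{-j}+A_n(1)c ,
\end{equation}
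and by (a) these random vectors form a tight family. Let $M_j$ denote the Laurent
coefficients of $M$ in $r\le|z|<1$. By (c) and Cauchy's formula on $|z|=r$,
\begin{equation}\label{conv}
\lim_{n\to\infty}M_j^{(n)}=M_j\qquad\text{for every }j\in\bZ .
\end{equation}

\medskip\noindent\emph{Step 2: the estimate.}
Put $\Delta:=W_0-W_1$. We claim that
\begin{equation}\label{est}
\sum_{j\in\bZ}\bP(\|M_j\Delta\|>\delta)<\infty\qquad\text{for every }\delta>0 .
\end{equation}
The characteristic functions of a tight family are equicontinuous at the origin.
So there is $\varepsilon>0$ such that, for all $n$ and all $\theta\in\bC^m$ with
$\|\theta\|\le\varepsilon$,
\begin{align*}
e^{-1}\le\bigl|\bE\, e^{\ii\re\theta^*b_n(B)Y_0}\bigr|^2
&=\prod_j\bE\cos\bigl(\re\theta^*M_j^{(n)}\Delta\bigr)\\
&\le\exp\Bigl(-\sum_j\bE\bigl[1-\cos\bigl(\re\theta^*M_j^{(n)}\Delta\bigr)\bigr]\Bigr).
\end{align*}
Here we used \eqref{key}, independence, and the inequality $a\le e^{a-1}$ for the
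factors, which are squared moduli and hence nonnegative. Let $\psi(y)$ be the
average of $1-\cos(\re\theta^*y)$ over $\|\theta\|\le\varepsilon$. Taking
logarithms and averaging gives $\sum_j\bE\psi(M_j^{(n)}\Delta)\le1$. The function
$\psi$ is continuous and nonnegative, so \eqref{conv} and Fatou's lemma yield
\[
\sum_{j\in\bZ}\bE\psi(M_j\Delta)\le1 .
\]
Moreover $\psi(y)>0$ for $y\ne0$, and $\psi(y)\to1$ as $\|y\|\to\infty$ by the
Riemann--Lebesgue lemma. Thus $\inf_{\|y\|>\delta}\psi(y)>0$, and \eqref{est}
follows.

\medskip\noindent\emph{Step 3: condition (i).}
Let $L$ be the subspace of those $x\in\bC^d$ for which $M_jx\to0$ as
$|j|\to\infty$. It contains $\{0_s\}\times\bC^{d-s}$ because $M_j=M_j\Lambda$.
It contains $\Delta$ a.s.\ by \eqref{est} and the Borel--Cantelli lemma. If
$a\perp L$, then the independent variables $a^*W_0$ and $a^*W_1$ agree a.s.\ and
so are a.s.\ constant. By \eqref{nondeg} this gives $a\in L$, whence $a=0$.
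Therefore $L=\bC^d$, that is, $M_j\to0$.

For $|\zeta|=1$ and $\tau\uparrow1$ it follows that
\[
\|M(\tau\zeta)\|\le\sum_{j<0}\|M_j\|r^j+\sum_{j\ge0}\|M_j\|\tau^j
=o\Bigl(\frac1{1-\tau}\Bigr).
\]
So the rational function $M$ has no pole at $\zeta$, which proves (i). In
particular the $M_j$ are also the Laurent coefficients of $M$ near the unit
circle.

\medskip\noindent\emph{Step 4: condition (ii).}
By \eqref{est} with $\delta=1$ and Fubini's theorem, some value $x$ of $W_1$
satisfies $\sum_j\bP(\|M_j(W_0-x)\|>1)<\infty$. Since $M_jx\to0$, this gives
\eqref{tails}. Lemma~\ref{lem} now yields (ii) and (ii').

\medskip\noindent\emph{Step 5: condition (iii).}
By \eqref{reduced} and \eqref{Ycirc}, the tight process $R:=Y-Y^\circ$ satisfies
$P(B)R_t=c$. Suppose that $a^*P(1)=0$. Then $a^*P(z)=(1-z)\varphi(z)$ for a row
$\varphi$ of polynomials, so $\varphi(B)R_t-\varphi(B)R_{t-1}=a^*c$. Summing over
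$t=1,\ldots,n$ shows that the sequence
\[
n\,a^*c=\varphi(B)R_n-\varphi(B)R_0
\]
is tight, which forces $a^*c=0$. Hence $c\in(\ker P(1)^*)^\perp=\ran P(1)$, and
(iii) holds.

\subsection{The sufficiency of the conditions}

Assume (i)--(iii). Then (ii') holds by Lemma~\ref{lem}, and
$\sum_j\|M_j\|<\infty$. So the series \eqref{sol-pq} converges absolutely a.s.,
and it defines the strictly stationary process $Y_t=Y_t^\circ+g-M(1)(v;u)$. By
\eqref{eq-g} and \eqref{const} we have $P(1)\bigl(g-M(1)(v;u)\bigr)=c$. Together
with \eqref{Ycirc}, this gives \eqref{reduced}.

\subsection{The uniqueness of the solution}\label{S-uni}

Suppose that $\det P$ has no zero on the unit circle, and let $R$ be the
difference of two tight solutions. Then $P(B)R_t=0$, so $b_n(B)R_t=0$ by (b). As
no $\mu_k$ has modulus one, $1-b_n$ is a sum of $2^\ell-1$ monomials whose
coefficients tend to zero. Thus $R_t=(1-b_n(B))R_t\to0$ in probability as
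$n\to\infty$, which means that $R_t=0$ a.s.

Conversely, suppose that $P(\zeta)x=0$ with $|\zeta|=1$ and $x\ne0$. Let $\eta$
be uniform on $[0,1)$ and independent of the noise. The process
$R_t:=\zeta^{-t}e^{2\pi\ii\eta}x$ is nonzero, strictly stationary and independent
of the noise, and $P(B)R_t=\zeta^{-t}e^{2\pi\ii\eta}P(\zeta)x=0$. Adding it to
\eqref{sol-pq} produces a second strictly stationary solution. \qed

\section{Proof of Theorem~\ref{thm-1q}}\label{S4}

Multiplying out shows that
\[
\sum_{k=0}^q\Theta_{h,k}z^k=(\Id_{m_h}-\Phi_hz)F_h(z)+z^qC_h .
\]
Hence $Y$ solves \eqref{arma} if and only if, for every $h$, the process
$\xi_t^{(h)}:=I_hS^{-1}Y_t-F_h(B)Z_t$ solves
\begin{equation}\label{block}
\xi_t^{(h)}-\Phi_h\xi_{t-1}^{(h)}=N_t^{(h)},\qquad N_t^{(h)}:=C_hZ_{t-q}.
\end{equation}
This is an ARMA$(1,0)$ equation with i.i.d.\ noise. Note also that
$\ran(\Id_{m_h}-\Phi_h)$ is all of $\bC^{m_h}$ if $\lambda_h\neq1$, and consists
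of the vectors with first coordinate zero if $\lambda_h=1$.

\subsection{The necessity of the conditions}

If $Y$ is strictly stationary, then $\xi^{(h)}$ is tight. By Section~\ref{S-nec},
equation \eqref{block} therefore satisfies (i)--(iii) of Theorem~\ref{thm-pq}.
Form $U$, $\Lambda$ and $M$ for this equation, so that
$M(z)=(\Id_{m_h}-\Phi_hz)^{-1}U^*\Lambda$ and $U^*\Lambda UN_0^{(h)}$ differs
from $N_0^{(h)}$ by a constant.

If $0<|\lambda_h|<1$, then $M_{m_h}=\Phi_h^{m_h}U^*\Lambda$. If $|\lambda_h|>1$,
then $M_{-1}=-\Phi_h^{-1}U^*\Lambda$. In both cases $\Phi_h$ is invertible, so
Theorem~\ref{thm-pq}(ii) gives $\bE\log^+\|C_hZ_0\|<\infty$.

If $|\lambda_h|=1$, the only possible pole of $M$ is $1/\lambda_h$, and
Theorem~\ref{thm-pq}(i) excludes it. So $M$ is a polynomial. It tends to zero at
infinity, hence $M=0$ and $\Lambda=0$. Thus $C_hZ_0$ is a.s.\ a constant
$\alpha_h$, and Theorem~\ref{thm-pq}(iii) says that
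$\alpha_h\in\ran(\Id_{m_h}-\Phi_h)$. This proves (ii) and (iii).

\subsection{The sufficiency of the conditions and uniqueness of the solution}

Assume (i)--(iii). The vectors $f_h$ exist by the description of
$\ran(\Id_{m_h}-\Phi_h)$ above. The series in \eqref{sol-1q} has only finitely
many nonzero terms if $\lambda_h=0$. In the other cases the powers of $\Phi_h$
that occur decay geometrically, so the series converges absolutely a.s.\ by
\eqref{log2}. Each of the three expressions after the brace in \eqref{sol-1q}
solves \eqref{block}, as substitution shows. So $Y$ solves \eqref{arma}, and it
is strictly stationary because $Y_t$ is a fixed measurable function of
$(Z_{t-j})_{j\in\bZ}$. The uniqueness assertion is that of
Theorem~\ref{thm-pq}, since $\det P(z)=\prod_h(1-\lambda_hz)^{m_h}$. \qed

\section{Discussion and consequences of the proof}\label{S5}

Sections~\ref{S-nec} and~\ref{S-uni} used nothing about a given solution except
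its tightness. We have therefore also proved the following.

\begin{corollary}
If \eqref{arma} has a tight solution, then it has a strictly stationary one. If
in addition $\det P$ has no zero on the unit circle, then every tight solution
coincides a.s.\ with \eqref{sol-pq}.
\end{corollary}

The remaining main result of \cite{BLV}, Theorem 2.3 there, concerns weakly
stationary solutions. It was not needed above, but it follows from the same
filters, with variances in place of characteristic functions.

\begin{theorem}{\rm[Weak ARMA$(p,q)$ processes]}\\
Instead of being i.i.d., let $(Z_t)$ be uncorrelated over time, with constant
mean and constant covariance matrix $\Sigma$. Choose a unitary $U$ with
$U\Sigma U^*=\diag(D,0)$, where $D$ is a positive definite diagonal $s\times s$
matrix, and define $M$ by \eqref{def-M}. Then \eqref{arma} has a weakly
stationary solution if and only if every singularity of $M$ on the unit circle is
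removable and $P(1)g=Q(1)\bE Z_0$ for some $g\in\bC^m$. In that case
$Y_t=g+\sum_{j\in\bZ}M_jU(Z_{t-j}-\bE Z_0)$ is such a solution.
\end{theorem}

\begin{proof}
Put $W_t:=U(Z_t-\bE Z_0)$ and $c:=Q(1)\bE Z_0$. Then $W_t=\Lambda W_t$ a.s., so
\eqref{arma} again takes the form \eqref{reduced}. If the conditions hold, the
stated series converges absolutely a.s.\ and in $L^2$. It defines a weakly
stationary process, which solves \eqref{reduced} because $PM=\widetilde Q$.

Conversely, let $Y$ be a weakly stationary solution. Taking expectations gives
$P(1)\bE Y_0=c$. By (a), the left side of \eqref{key} is bounded in $L^2$. Its
covariance matrix is $\sum_jM_j^{(n)}\diag(D,0)(M_j^{(n)})^*$, and
$M_j^{(n)}=M_j^{(n)}\Lambda$, so $\sum_j\|M_j^{(n)}\|^2$ is bounded in $n$. By
\eqref{conv} and Fatou's lemma, $\sum_j\|M_j\|^2<\infty$. Hence $M_j\to0$, and
the second paragraph of Step~3 excludes poles on the unit circle.
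\end{proof}

\end{document}
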